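\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Rigidity of square carpets by winding numbers]
{Quasisymmetric rigidity of square Sierpi\'nski carpets by winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\sub{\subseteq}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ind{\operatorname{ind}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonk and Merenkov that the standard
Sierpi\'nski carpet $S_3$ has no quasisymmetric self-maps other than its eight
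isometries. The same argument shows that a quasisymmetric map between two
standard carpets $S_p$ and $S_q$ exists only if $p=q$, and is then an isometry.
The proof compares the map with homotheties by means of winding numbers. It uses
no uniformization theorem, no modulus, and no quasiconformal maps.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\noindent
Let $p\ge3$ be an odd integer. Cut the closed unit square into $p^2$ congruent
squares and delete the interior of the central one. Treat each of the other
$p^2-1$ squares in the same way, and continue indefinitely. The points that are
never deleted form the \emph{standard Sierpi\'nski carpet}
$S_p\sub\R^2\cong\C$.

A homeomorphism $f$ of a plane set $X$ onto a plane set $Y$ is
\emph{quasisymmetric} if, for some homeomorphism
$\eta\colon[0,\infty)\to[0,\infty)$,
$$
|z_1-z|\le t|z_2-z|\quad\text{implies}\quad
|f(z_1)-f(z)|\le\eta(t)|f(z_2)-f(z)|
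$$
for all $z,z_1,z_2\in X$ and $t\ge0$. The inverse of such a map is also
quasisymmetric. Although $S_p$ has a very large group of homeomorphisms, Bonk
and Merenkov \cite{BM13} discovered that almost none of them satisfy this
condition. Their main result is the following.

\begin{theorem}\label{T:Three}
If $f\colon S_3\to S_3$ is a quasisymmetric homeomorphism, then $f$ is a
Euclidean isometry.
\end{theorem}

For general $p$ they showed in \cite{BM13} that the quasisymmetric self-maps
form a finite dihedral group. They identified this group in \cite{BM20}.

\begin{theorem}\label{T:All}
For each odd $p\ge3$, the quasisymmetric homeomorphisms of $S_p$ onto itself
are the eight symmetries of the unit square.
\end{theorem}

They also proved in \cite{BM13} that the carpets $S_p$ are pairwise
inequivalent.

\begin{theorem}\label{T:Distinct}
If $p,q\ge3$ are odd and there is a quasisymmetric homeomorphism of $S_p$ onto
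$S_q$, then $p=q$.
\end{theorem}

The proofs in \cite{BM13} use carpet modulus, its equivariant version, and weak
tangents. They rest on Bonk's uniformization theorems \cite{Bo11} and on the
rigidity of round carpets \cite{BKM09}. The proof in \cite{BM20} relies on
\cite{BM13} and, in addition, on Merenkov's theory of Schottky maps
\cite{Me12,Me14}. Other self-similar carpets were treated in \cite{ZS15,RW}.
Recently Wang and Wen \cite{WW26} obtained the three theorems as special cases
of a classification of a much larger family of carpets. Their argument also
depends on uniformization and on Schottky maps.

In this paper we prove Theorems~\ref{T:Three}--\ref{T:Distinct} without any of
these tools. Apart from basic facts on winding numbers and integration, we use
only the classical topological fact that a homeomorphism between carpets maps
boundaries of complementary components to boundaries of complementary
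components \cite{Wh58}.

Here is an outline. A quasisymmetric map $f$ assigns to each deleted square $Q$,
with at most one exception, a deleted square $Q'$ of the target
(Section~\ref{S:Cells}). Let $g(z)=az+b$ with $a\ne0$ real. In
Section~\ref{S:Index} we show that the winding numbers of $f-g$ along the curves
$\partial Q$ are non-negative and have sum at most $16$. We integrate this
inequality in two ways. In Section~\ref{S:Side} we integrate over the maps $g$
that preserve the line through a side of one deleted square. It follows that,
for most squares $Q$ close to that side, the ratio of the distance from the side
to the side length is the same for $Q$ and $Q'$. This already gives
Theorem~\ref{T:Distinct}. In Section~\ref{S:Matched} we integrate over
$b\in\C$. It follows that if $Q'=g(Q)$ along one long row of squares, then this
relation spreads over the whole carpet. In Section~\ref{S:Proofs} we use the
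first conclusion to find such a row.

The method of comparing a map with model maps through a non-negative fixed point
index is due to Strebel \cite{St51} and to He and Schramm \cite{HS93}, who used
it for circles. Merenkov \cite{Me12} applied it to quasisymmetric maps of sets
with round holes. Our Lemma~\ref{L:Index}(ii) is the analog for squares of the
Circle Index Lemma \cite[Lemma~2.2]{HS93}, and Lemma~\ref{L:Schwarz} is modeled
on the proofs of Schwarz lemmas by this method. Lemma~\ref{L:Corridor} is an
averaged form of the length estimate in the proof of \cite[Theorem~1.4]{BM13}.
The discreteness of the possible scale factors is also exploited, in a different
way, in \cite{WW26}.

\section{Cells and holes}\label{S:Cells}

\noindent
We measure distances and diameters in the norm $\|x+iy\|=\max\{|x|,|y|\}$. This
does not change the class of quasisymmetric maps. A \emph{square} is a closed
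solid square with sides parallel to the axes, and $\ell(Q)$ is the side length
of the square $Q$. Boundaries are oriented counterclockwise. We write
$B(r)=[-r,r]^2$. Two squares, or two intervals, are \emph{nested} if one lies in
the interior of the other.

Throughout the paper, $S$ and $S'$ are translates of $S_p$ and $S_q$, and
$f\colon S\to S'$ is a quasisymmetric homeomorphism with distortion function
$\eta$.

The squares of side length $p^{-n}$ that remain after $n$ steps of the
construction of $S$ are the \emph{$n$-cells}. We denote the $0$-cell by $O$. The
square of side length $p^{-n-1}$ in the middle of an $n$-cell is its
\emph{central hole}, and a \emph{hole} is the central hole of some cell. Two
$n$-cells are \emph{adjacent} if they share a side. The following facts are
clear from the construction, and their analogs hold for $S'$.

\begin{itemize}
\item Holes are pairwise disjoint. The boundaries of cells and holes lie in $S$.
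\item If $n\ge m$, then an $m$-cell is tiled by $n$-cells and holes of side
length at least $p^{-n}$. The $n$-cells take up the fraction $(1-p^{-2})^{n-m}$
of its area.
\item Holes of the same side length $s$ differ by a translation in
$ps(\Z+i\Z)$.
\item Any two $n$-cells are joined by a chain of adjacent $n$-cells.
\end{itemize}

The curve $\partial O$ and the boundaries of the holes are exactly the Jordan
curves in $S$ that do not separate $S$ (see \cite{Wh58}). Hence $f$ maps them
bijectively to the corresponding curves in $S'$. There may be one hole $P$ whose
boundary is mapped to the outer boundary of $S'$. If there is none, all
references to $P$ should be ignored. \emph{From now on the word hole, and the
letter $Q$ in sums, exclude $P$.} For each hole $Q$ there is then a hole $Q'$ of
$S'$ with $f(\partial Q)=\partial Q'$.

By coning over each complementary component of $S$ we can extend $f$ to a
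homeomorphism of the sphere; it is continuous because the diameters of these
components tend to $0$ in both carpets. After composing $f$ with a reflection of
$S'$, we may assume that the extension preserves orientation. Then so does each
map $f\colon\partial Q\to\partial Q'$.

Let $H=\max\{\eta(2p),2p\}$. If $Q$ is a hole and $z\in\partial Q$, then
\begin{align}
\|f(\zeta)-f(z)\|&\le H\ell(Q')&&\text{for $\zeta\in S$ with }
\|\zeta-z\|\le2p\,\ell(Q),\label{E:Upper}\\
\|f(\zeta)-f(z)\|&\ge\ell(Q')/H&&\text{for $\zeta\in\partial Q$ with }
\|\zeta-z\|\ge\ell(Q)/2.\label{E:Lower}
\end{align}
Indeed, compare $\zeta$ with a point $z_1\in\partial Q$ such that
$\|z_1-z\|=\ell(Q)$ in the first case, and $\|f(z_1)-f(z)\|=\ell(Q')$ in the
second.

If $K$ is a cell with central hole $Q$, then $\diam f(K\cap S)\le2H\ell(Q')$ by
\eqref{E:Upper}. The squares $Q'$ are disjoint, so the series
$\sum_Q\ell(Q')^2$ converges. Therefore
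\begin{equation}\label{E:Null}
\epsilon_n:=\Bigl(\sum_{K\text{ an $n$-cell}}
\bigl(\diam f(K\cap S)\bigr)^2\Bigr)^{1/2}\to0\quad\text{as }n\to\infty.
\end{equation}

Let $K_1$ and $K_2$ be adjacent cells that do not contain $P$, and let $Q_1$ and
$Q_2$ be their central holes, of side length $s$. The sides of $Q_1$ and $Q_2$
that face each other span a rectangle $R$, which we call the \emph{corridor}
between them. It consists of $p-1$ cells of side length $s$.

\begin{lemma}\label{L:Corridor}
In this situation let $\mu_1\in Q_1'$ and $\mu_2\in Q_2'$ be the mean values of
$f$ over the two facing sides. Then
$$
s\|\mu_2-\mu_1\|\le\sum_{Q\sub R}\ell(Q)\ell(Q').
$$
\end{lemma}

\begin{proof}
We may assume that $Q_2$ lies to the right of $Q_1$. Then
$s(\mu_2-\mu_1)=\int_{\partial R}f\,dy$. For large $n$, tile $R$ by $n$-cells
and holes. The integral is the sum of the integrals $\int_{\partial A}f\,dy$
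over the tiles $A$, and each of these has norm at most
$\ell(A)\diam f(\partial A)$. So a hole $Q$ contributes at most
$\ell(Q)\ell(Q')$. By the Cauchy--Schwarz inequality, the $n$-cells together
contribute at most $\epsilon_n$. Now let $n\to\infty$.
\end{proof}

\section{The fixed point index}\label{S:Index}

\begin{lemma}\label{L:Index}
Let $\gamma_1$ and $\gamma_2$ be homeomorphisms of the unit circle onto the
boundaries of squares $A_1$ and $A_2$. Suppose that $\gamma=\gamma_2-\gamma_1$
does not vanish, and let $w$ be its winding number around $0$.
\begin{itemize}
\item[(i)] We have $|w|\le8$.
\item[(ii)] If $\gamma_1$ and $\gamma_2$ preserve orientation, then $w\ge0$. If
in addition $A_1$ and $A_2$ are nested, then $w=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The preimages of the corners cut the circle into at most eight arcs. On each
arc both $\gamma_1$ and $\gamma_2$ move monotonically along a side. If these
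sides are parallel, one coordinate of $\gamma$ is constant; otherwise both
coordinates are monotone. So the arc splits into at most two pieces, on each of
which $\gamma$ stays in a closed half-plane bounded by a coordinate axis. Hence
$\arg\gamma$ changes by at most $2\pi$ along the arc.

(ii) If the squares are nested, we contract the inner curve to a point and get
$w=1$. Suppose they are not. Since they are squares, their projections to one of
the axes are not nested. Neither a quarter-turn of the plane nor interchanging
$\gamma_1$ and $\gamma_2$ changes $w$. So we may assume that the projections
$[a_1,b_1]$ of $A_1$ and $[a_2,b_2]$ of $A_2$ to the real axis satisfy
$a_2\le a_1$ and $b_2\le b_1$. On an arc where $\Re\gamma>0$ we then have
$$
a_2\le a_1\le\Re\gamma_1<\Re\gamma_2\le b_2\le b_1.
$$
There $\gamma_1$ avoids the right side of $A_1$, so $\Im\gamma_1$ is
non-increasing, and $\gamma_2$ avoids the left side of $A_2$, so $\Im\gamma_2$
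is non-decreasing. Thus $\gamma$ never passes through the right half-plane from
the positive to the negative imaginary axis. This implies $w\ge0$.
\end{proof}

A \emph{homothety} with \emph{ratio} $a\in\R\setminus\{0\}$ is a map
$g(z)=az+b$, where $b\in\C$. It preserves orientation and maps squares to
squares. We call $g$ \emph{generic} if $f-g$ has no zero on $S$.

For each $a$, the map $g$ is generic for almost every $b\in\C$. Indeed, the
exceptional values of $b$ form the image of $S$ under $z\mapsto f(z)-az$. This
image is covered by the images of the sets $K\cap S$, where $K$ runs through the
$n$-cells. The sum of their squared diameters is at most
$2\epsilon_n^2+2a^2(1-p^{-2})^n$, which tends to $0$.

If $g$ is generic and $A$ is a square with $\partial A\sub S$, we denote by
$\ind(A,g)$ the winding number of $(f-g)|\partial A$ around $0$. By
Lemma~\ref{L:Index}, every hole $Q$ satisfies $\ind(Q,g)\ge0$, and
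$\ind(Q,g)=1$ if $g(Q)$ and $Q'$ are nested.

\begin{proposition}\label{P:Count}
If $g$ is a generic homothety, then
\begin{equation}\label{E:Count}
\sum_Q\ind(Q,g)=\ind(O,g)-\ind(P,g)\le16.
\end{equation}
If $g$ is any homothety, then $g(Q)$ and $Q'$ are nested for at most $16$ holes
$Q$.
\end{proposition}

\begin{proof}
For generic $g$, the function $f-g$ is uniformly continuous and bounded away
from $0$ on $S$. So for large $n$ all $n$-cells have index $0$. Tile $O$ by
$n$-cells, holes, and $P$. Additivity of the winding number gives the equality
in \eqref{E:Count}, and Lemma~\ref{L:Index}(i) gives the inequality. The last
statement follows because finitely many nested pairs remain nested when $g$ is
replaced by a nearby generic homothety.
\end{proof}

\section{Holes near a side}\label{S:Side}

\noindent
Fix a hole $Q_0$ and a point of $\partial Q_0$ that is not a corner of $Q_0$ and
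is not mapped to a corner of $Q_0'$. We translate the two carpets, and rotate
each by a multiple of $\pi/2$, so that this point is $0=f(0)$ and lies on the
top sides of both $Q_0$ and $Q_0'$. We keep this normalization from now on. Note
that $S\cup S'\sub B(1)$.

Choose $0<r<1/2$ so small that $B(2r)\sub O\setminus P$ and the lower half of
$B(2r)$ lies in $Q_0$, and that the corresponding conditions hold for $S'$,
$Q_0'$, and $f^{-1}$. Let $\mathcal H$ be the family of holes $Q$ with
$Q\cup Q'\sub B(r)$. It includes all holes contained in some neighborhood of
$0$.

If $Q\in\mathcal H$, then $Q$ and $Q'$ lie in the upper half-plane. For a square
$A$ in this half-plane let $h(A)$ be its distance to the real axis, and put
$$
k(A)=h(A)/\ell(A).
$$
Since $Q$ is smaller than $Q_0$, the real axis belongs to the grid that defines
the cells of side length $p\,\ell(Q)$. The same reasoning applies to $Q'$, and so
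\begin{equation}\label{E:Rows}
k(Q)\in\tfrac{p-1}2+p\N_0,\qquad k(Q')\in\tfrac{q-1}2+q\N_0.
\end{equation}
We call a hole $Q\in\mathcal H$ \emph{good} if $k(Q)=k(Q')$, and \emph{bad}
otherwise.

Let $Q$ be bad, and write $h,\ell,k$ and $h',\ell',k'$ for the quantities
attached to $Q$ and $Q'$. The numbers
$$
\alpha=\frac{h'}h,\qquad\beta=\frac{h'+\ell'}{h+\ell}
$$
satisfy
\begin{equation}\label{E:Gap}
\Bigl|\frac\beta\alpha-1\Bigr|=\frac{|1/k'-1/k|}{1+1/k}\ge\frac1{(k+1)^2},
\end{equation}
because $k$ and $k'$ are distinct positive integers. Let $I(Q)$ be the open
interval between $\alpha$ and $\beta$. If $\lambda\in I(Q)$, then the
projections of $\lambda Q$ and $Q'$ to the imaginary axis are nested. Hence
$\lambda Q+b$ and $Q'$ are nested for all $b$ in a real interval of length
\begin{equation}\label{E:Slide}
|\ell'-\lambda\ell|=|\beta-\lambda|(h+\ell)+|\lambda-\alpha|h
\ge|\beta-\alpha|\,\ell.
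\end{equation}

\begin{lemma}\label{L:Schwarz}
If $Q$ is bad, then $I(Q)\sub[r/2,2/r]$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\in I(Q)$ and $\lambda>2/r$. Choose $g(z)=\lambda z+b$ with
$b\in\R$ so that $g(Q)$ and $Q'$ are nested. Then $g$ maps some point of $B(r)$
into $B(r)$, and so $g(B(2r))\supseteq B(3/2)$. It follows that $g(O)$ contains
$B(3/2)$, that $g(P)$ is disjoint from $B(3/2)$, and that $g(Q_0)$ contains the
lower half of $B(3/2)$.

Let $\tilde g=g+c$ be generic, with $c$ small and $\Im c>0$. Then $\tilde g(Q)$
and $Q'$ are still nested. Moreover $Q_0'$, which lies in the lower half of
$B(1)$, is in the interior of $\tilde g(Q_0)$. So the sum in \eqref{E:Count} for
$\tilde g$ is at least $2$. On the other hand, contracting $f$ to a constant
within $B(1)$ shows that $\ind(O,\tilde g)=1$ and $\ind(P,\tilde g)=0$. This is
a contradiction.

Passing to $f^{-1}$ replaces $\alpha$ and $\beta$ by their reciprocals, which
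gives the lower bound.
\end{proof}

\begin{proposition}\label{P:Good}
Let $J\in\N$. For all sufficiently large $m$ there is an $m$-cell $K$ with
bottom side on the real axis such that every hole $Q\sub K$ with
$\ell(Q)\ge p^{-m-J}$ is good.
\end{proposition}

\begin{proof}
For a bad hole $Q$, consider the open set of all $(\lambda,b)\in I(Q)\times\R$
such that $\lambda Q+b$ and $Q'$ are nested. By \eqref{E:Slide}, \eqref{E:Gap},
and Lemma~\ref{L:Schwarz}, its area is at least
$$
|\beta-\alpha|^2\ell(Q)\ge\frac{r^2\ell(Q)}{4(k(Q)+1)^4}.
$$
All these sets lie in $[0,2/r]\times[-3,3]$, since $|b|\le r+\lambda r$. By
Proposition~\ref{P:Count} no point lies in more than $16$ of them. Hence
\begin{equation}\label{E:Bad}
\sum_{Q\text{ bad}}\frac{\ell(Q)}{(k(Q)+1)^4}<\infty.
\end{equation}

For large $m$, the top side of $Q_0$ is lined with $m$-cells. At least $cp^m$ of
them contain only holes from $\mathcal H$, where $c>0$ is independent of $m$.
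Suppose that each of these contains a bad hole $Q$ with $\ell(Q)\ge p^{-m-J}$.
Such a hole has $k(Q)+1\le p^J$. So holes of side length less than $p^{-m}$
contribute at least $cp^{-5J}$ to the convergent series \eqref{E:Bad}. This is
impossible for large $m$.
\end{proof}

\section{Matched cells}\label{S:Matched}

\noindent
In this section $p=q$, and $g$ is a homothety whose ratio $a$ is of the form
$\pm p^\nu$, $\nu\in\Z$. We only consider cells that are too small to contain
$P$. A cell is \emph{matched} by $g$ if its central hole $Q$ satisfies
$g(Q)=Q'$. Fix $j\in\N$ with
\begin{equation}\label{E:j}
2^j>5120H^3.
\end{equation}
Note that $j$ does not depend on $g$.

\begin{proposition}\label{P:Spread}
Suppose that all $(m+j)$-cells in the top row of some $m$-cell are matched by
$g$. Then every $m$-cell contains an $(m+j)$-cell matched by $g$.
\end{proposition}

For the proof we need two lemmas. Put $F=g^{-1}\circ f=u+iv$ and
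$Q^*=g^{-1}(Q')$. Inequalities \eqref{E:Upper} and \eqref{E:Lower} and
Lemma~\ref{L:Corridor} remain true with $F$ and $Q^*$ in place of $f$ and $Q'$.
The side lengths of the squares $Q^*$ are powers of $p$, and two such squares of
side length $s$ differ by a translation in $ps(\Z+i\Z)$.

Let $w_Q(c)$ be the winding number of the loop $F(z)-z$, $z\in\partial Q$,
around $c\in\C$. For almost every $c$ we have $w_Q(c)=\ind(Q,g+ac)$, and so
\begin{equation}\label{E:Mult}
w_Q(c)\ge0,\qquad\sum_Qw_Q(c)\le16.
\end{equation}
Let $e(Q)$ be the integral of $w_Q$ over $\C$ with respect to area.

By Green's formula, the integral of the winding number of a rectifiable loop is
the integral of $x\,dy$ along the loop. Our loop is rectifiable, because
$F|\partial Q$ runs once around $\partial Q^*$, in the positive direction. With
$\ell=\ell(Q)$ and $\ell^*=\ell(Q^*)$ we obtain
$$
e(Q)=\int_{\partial Q}(u-x)\,d(v-y)
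=(\ell^*)^2+\ell^2-\int_{\partial Q}u\,dy+\int_{\partial Q}v\,dx.
$$
Let $\Delta u$ be the mean of $u$ over the right side of $Q$ minus its mean over
the left side. Let $\Delta v$ be the mean of $v$ over the top side minus its
mean over the bottom side. Then the last formula reads
\begin{equation}\label{E:Area}
e(Q)=(\ell^*-\ell)^2+\ell(\ell^*-\Delta u)+\ell(\ell^*-\Delta v).
\end{equation}
All three terms are non-negative, since $F(\partial Q)\sub Q^*$.

\begin{lemma}\label{L:Step}
Let $\delta=1/(5H)$. Suppose that $K_1$ and $K_2$ are adjacent cells whose
central holes $Q_1$ and $Q_2$ have side length $s$, and that
$$
\sum_{Q\sub K_1\cup K_2}e(Q)\le\delta s^2.
$$
If $K_1$ is matched, then so is $K_2$.
\end{lemma}

\begin{proof}
In this proof we choose coordinates so that $Q_1^*=Q_1=[0,s]^2$ and
$Q_2=Q_1+ps$. If $\ell(Q_2^*)\ne s$, then \eqref{E:Area} gives
$e(Q_2)\ge(2s/3)^2>\delta s^2$. Hence $\ell(Q_2^*)=s$, and
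$$
Q_2^*=Q_1+ps\omega\quad\text{for some }\omega\in(\Z+i\Z)\setminus\{0\}.
$$
We have to show that $\omega=1$.

Every hole satisfies $\ell^*\le\ell$ or $\ell^*\ge3\ell$. In both cases
$\ell\ell^*\le\ell^2+(\ell^*-\ell)^2\le\ell^2+e(Q)$. Let $\mu\in Q_1$ be the
mean of $F$ over the right side of $Q_1$. The corridor between $Q_1$ and $Q_2$
has area $(p-1)s^2$, so Lemma~\ref{L:Corridor} gives
\begin{equation}\label{E:Near}
\dist(\mu,Q_2^*)\le(p-1+\delta)s.
\end{equation}

By \eqref{E:Area} for $Q_1$ we have $\Re\mu\ge\Delta u\ge(1-\delta)s$. Next, let
$c$ be any corner of $Q_1$, and let $\phi(z)=|\Re(z-c)|+|\Im(z-c)|$. If $z$ lies
in the lower half of the right side of $Q_1$, then \eqref{E:Lower} gives
$$
\phi(F(z))+\phi(F(z+is/2))\ge s/H.
$$
Since $\phi$ is affine on $Q_1$, averaging over $z$ yields
$\phi(\mu)\ge s/(2H)>2\delta s$. Applying this to the two right corners, we get
$\delta s<\Im\mu<(1-\delta)s$.

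Thus $\mu$ has distance greater than $\delta s$ from the left, top, and bottom
sides of $Q_1$. Now \eqref{E:Near} is possible only for $\omega=1$.
\end{proof}

A pair of adjacent cells is \emph{mixed} if exactly one of them is matched.

\begin{lemma}\label{L:Mixed}
For each $n$ there are fewer than $2^j$ mixed pairs of $n$-cells.
\end{lemma}

\begin{proof}
Let $s=p^{-n-1}$, and let $K_1,K_2$ be a mixed pair with $K_1$ matched. Pick a
point $z$ on the boundary of the central hole of $K_1$. Then $F(z)\in K_1$, and
by \eqref{E:Upper} every $\zeta\in(K_1\cup K_2)\cap S$ satisfies
$$
\|F(\zeta)-\zeta\|\le\|F(\zeta)-F(z)\|+\|F(z)-\zeta\|\le Hs+2ps\le2Hs.
$$
So $w_Q$ vanishes outside $B(2Hs)$ for every hole $Q$ contained in a mixed pair.
Integrating \eqref{E:Mult} over $B(2Hs)$, we see that the sum of $e(Q)$ over all
these holes is at most $16(4Hs)^2$. Each hole lies in at most four pairs, and by
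Lemma~\ref{L:Step} each mixed pair contributes more than $\delta s^2$. Hence the
number of mixed pairs is at most $1024H^2/\delta=5120H^3<2^j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Spread}]
Divide each $m$-cell into $p^j\times p^j$ squares. Call a row or a column of
this array \emph{full} if it consists of $(m+j)$-cells. There are
$(p-1)^j\ge2^j$ full rows and as many full columns, and their positions are the
same in every $m$-cell. Call an $m$-cell \emph{marked} if one of its full rows
or columns consists of matched cells. By assumption there is a marked $m$-cell.

In a marked $m$-cell, every full row and every full column contains a matched
cell. Indeed, suppose for example that a full row consists of matched cells. It
meets every full column. By Lemma~\ref{L:Mixed} some full column contains no
mixed pair. This column consists of matched cells, and it meets every full row.

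Now let $K_1$ be a marked $m$-cell and let $K_2$ be adjacent to it, say
horizontally. The full rows of $K_1$ continue as full rows of $K_2$. Each of
these doubled rows contains a matched cell, and by Lemma~\ref{L:Mixed} one of
them contains no mixed pair. So $K_2$ is marked. It follows that all $m$-cells
are marked.
\end{proof}

\section{Proof of Theorems~\ref{T:Three}--\ref{T:Distinct}}\label{S:Proofs}

\noindent
Our normalizations have changed $f$ only by composition with Euclidean
isometries, so it suffices to consider the normalized map.

\begin{proof}[Proof of Theorem~\ref{T:Distinct}]
Apply Proposition~\ref{P:Good} with $J=1$, and let $Q$ be the central hole of
the cell it provides. Then $Q$ is good, and \eqref{E:Rows} gives
$$
(p-1)/2=k(Q)=k(Q')\ge(q-1)/2.
$$
So $p\ge q$. The same argument for $f^{-1}$ gives $q\ge p$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:Three} and~\ref{T:All}]
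Let $p=q$, let $j$ be as in \eqref{E:j}, and fix $t\in\N$ with
$$
(p-1)(1-p^{-2})^t\le1/(2H)^2.
$$
For large $m$, let $K$ be the $m$-cell given by Proposition~\ref{P:Good} with
$J=j+1+t$. Put $s=p^{-m-j-1}$. Then all holes in $K$ of side length at least
$p^{-t}s$ are good.

\smallskip\noindent
\emph{Claim.} There is a homothety $g_m$, with ratio of the form $\pm p^\nu$,
that matches all $(m+j)$-cells in the top row of $K$.
\smallskip

Let $K_1$ and $K_2$ be adjacent cells in this row, with central holes $Q_1$ and
$Q_2$, and put $\lambda=\ell(Q_1')/s$. We have $k(Q_1')=k(Q_1)\ge p^j\ge4H$. Let
$Q\sub K_1\cup K_2$ be a good hole. Using \eqref{E:Upper} in the second line, we
get
\begin{align*}
|h(Q)-h(Q_1)|&\le Hs\le h(Q_1)/4,\\
|h(Q')-h(Q_1')|&\le H\lambda s\le h(Q_1')/4.
\end{align*}
Hence $\ell(Q')/\ell(Q)=h(Q')/h(Q)$ lies between $3\lambda/5$ and $5\lambda/3$.
This ratio and $\lambda$ are both powers of $p$, so they are equal. In
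particular, $Q_2'$ has the same side length and the same height as $Q_1'$.

Let $R$ be the corridor between $Q_1$ and $Q_2$, and consider the sum
$\sum_{Q\sub R}\ell(Q)\ell(Q')$. By what we have just seen, the holes with
$\ell(Q)\ge p^{-t}s$ contribute at most $\lambda(p-1)s^2$. The other holes in
$R$ have total area at most $(s/(2H))^2$ by the choice of $t$. The corresponding
squares $Q'$ are disjoint, and by \eqref{E:Upper} they lie in a square of side
length $2H\lambda s$. So by the Cauchy--Schwarz inequality these holes
contribute at most $\lambda s^2$. Lemma~\ref{L:Corridor} now gives
$$
\dist(Q_1',Q_2')\le p\lambda s<(2p-1)\lambda s.
$$
Since $Q_1'$ and $Q_2'$ differ by a horizontal translation by a non-zero
multiple of $p\lambda s$, we conclude that $Q_2'=Q_1'\pm p\lambda s$.

As we move along the row from left to right, $\lambda$ stays the same. So does
the sign, because $Q\mapsto Q'$ is injective. Hence a homothety with ratio
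$\lambda$ or $-\lambda$ matches the whole row, and the Claim follows.

\smallskip
Let $z\in S$, and let $L$ be an $m$-cell containing $z$. By the Claim and
Proposition~\ref{P:Spread}, there is a hole $Q\sub L$ with $\ell(Q)=s$ and
$g_m(Q)=Q'$. Both $f(L\cap S)$ and $g_m(L)$ contain $\partial Q'$. The first of
these sets has diameter at most $\epsilon_m$, and so the second has diameter
$p^{j+1}\ell(Q')\le p^{j+1}\epsilon_m$. Therefore
$$
\|f(z)-g_m(z)\|\le(1+p^{j+1})\epsilon_m.
$$
By \eqref{E:Null}, the maps $g_m$ converge to $f$ uniformly on $S$ as
$m\to\infty$. Thus $f$ has the form $f(z)=az+b$. Since $S$ and $S'$ have the
same diameter, $|a|=1$.

So every quasisymmetric homeomorphism of $S_p$ onto itself is the restriction of
a Euclidean isometry of the plane. This isometry preserves the unit square,
which is the convex hull of $S_p$. Conversely, the eight symmetries of the unit
square preserve $S_p$.
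\end{proof}

\end{document}
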